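# The critical radius for the local approximation of preferential attachment graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a bounded additive error, the largest radius at which the ball around a random vertex of a preferential attachment graph is described by the Pólya-point graph. Below this radius the total variation distance tends to zero, and above it the distance tends to one. The result covers every out-degree $m\ge2$, every affine attachment rule, and the independent, conditional and sequential models. As applications, we find typical distances up to tight fluctuations and, for degree exponent at least three, the exponent of the rate of convergence at a fixed radius.

## 1. Introduction

The preferential attachment graph of Barabási and Albert [1] looks like a tree near a typical vertex. Berger, Borgs, Chayes and Saberi [2] identified this tree: for three versions of the model, a ball of fixed radius converges in law to the corresponding ball of the Pólya-point graph. Garavaglia, Hazra, van der Hofstad and Ray [8] extended the theorem to random out-degrees and to negative values of the affine parameter $\delta$. For trees with additive fitness, Lo [13] bounded the total variation error at a fixed radius by a negative power of $\log\log n$.

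Many questions require a radius that grows with $n$. Sly and Yang [15] developed quantitative comparisons of this kind for the sequential model with $\delta\ge0$. At logarithmic depth they couple a truncated part of the tree which carries most of the harmonic measure. Van der Hofstad and Zhu [10] point out that couplings reaching about half the typical distance are known for the configuration model but have not been proved for preferential attachment.

Typical distances have therefore been studied by counting paths. They are $(1+o(1))\log_\nu n$ for $\delta>0$ [10], where $\nu$ is the growth rate computed in [9]. They are $(1+o(1))\log n/\log\log n$ for $\delta=0$; see [3] and the discussion in [10]. For $\delta<0$ they are doubly logarithmic [5, 6], with tight fluctuations [11].

Here we show that the entire ball can be coupled with the Pólya-point graph up to half the typical distance and no further, and we compute this radius to within $O(1)$. For $\delta\ge0$, the range treated in [2], this also gives all the unbounded terms of the typical distance.

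The proof does not use the Pólya urn representation. We record all edges *received* by the vertices of a ball. The probability of such a record is essentially a product, which agrees with the corresponding product for the tree up to an error controlled by a quadratic function of the birth times. We then determine how fast this function grows in the tree. Ideas borrowed from other work are credited where they are used.

## 2. Definition of the models and statements of results

### 2.1. The models

Fix an integer $m\ge2$ and a real number $\delta>-m$, and put
$$a=m+\delta,\qquad \gamma=\frac m{m+a},\qquad \chi=1-\gamma .$$
Start from a fixed loopless multigraph $G_{t_0}$ on $[t_0]$, called the seed. Each vertex $t>t_0$ owns $m$ *slots* $(t,1),\dots,(t,m)$. Each slot chooses a *target* in $[t-1]$, and $G_t$ is obtained by joining $t$ to these targets. At this step a vertex $v<t$ has weight $\deg_{t-1}(v)+\delta_t$, where $\delta_t=\delta+O(1/t)$ is deterministic. We assume that $\inf_t(d+\delta_t)>0$ when $d$ is $m$ or a degree in the seed.

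1. In the **independent model**, the targets are drawn independently, in proportion to weight.
2. In the **conditional model**, they are drawn in the same way and conditioned to be distinct. Here $t_0\ge m$.
3. In the **sequential model**, they are drawn one at a time, and each draw adds one to the weight of its target.

The three models of [2] are the cases $\delta=2m\alpha/(1-\alpha)\ge0$. In their sequential model $\delta_t=\delta$. In the other two, $\delta_t$ is $\alpha/(1-\alpha)$ times the average degree of $G_{t-1}$.

Constants $c,C>0$ may depend on the model and on exponents that have been fixed.

### 2.2. The Pólya-point graph

Each vertex $v$ of the tree $T$ has an age $y_v\in(0,1]$, and each vertex other than the root has type $L$ or $R$. The age of the root is uniform. A vertex of age $y$ reproduces, independently of the others, as follows.

- It has $m$ children of type $L$, or $m-1$ if it is itself of type $R$. Their ages are independent, with density $\chi z^{-\gamma}y^{-\chi}$ on $(0,y)$.
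- It draws a strength $\Gamma$ with law $\mathrm{Gamma}(a+1,1)$ if it is of type $L$, and $\mathrm{Gamma}(a,1)$ otherwise. The ages of its children of type $R$ form a Poisson process on $(y,1]$ with intensity $\Gamma\gamma y^{-\gamma}z^{-\chi}$.

The positions used in [2] are $y_v^\chi$. We write $|v|$ for the generation of $v$, and set $x_v=\log(1/y_v)$. Let
$$\kappa(y,z)=(y\wedge z)^{-\gamma}(y\vee z)^{-\chi},\qquad
\begin{pmatrix}c_{LL}&c_{LR}\\ c_{RL}&c_{RR}\end{pmatrix}
=\begin{pmatrix}m\chi&(a+1)\gamma\\ (m-1)\chi&a\gamma\end{pmatrix}.$$
Note that $c_{LL}=c_{RR}$. For a vertex of age $y$ and type $s$, the children of type $s'$ have mean density $c_{ss'}\kappa(y,z)$ on the appropriate side of $y$. The mean densities for the root lie between those for the two types. The second factorial moment density of the children is at most $C\kappa(y,z)\kappa(y,z')$.

We use two stochastic comparisons. Giving the root type $L$ enlarges the tree. Also, by rescaling ages, the subtree of any vertex contains a copy of the tree grown from a vertex of type $R$ and age $1$.

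### 2.3. Main result

With $\operatorname{li}$ denoting the logarithmic integral, define
$$
r_n=\begin{cases}
\frac12\log_\nu n+\frac34\log_\nu\log n,&\delta>0,\\[3pt]
\frac\lambda2\operatorname{li}\!\big(\frac{\log n}{\lambda}\big)-\frac12\log\log\log n,&\delta=0,\\[3pt]
2\log\log n/\log(m/a),&\delta<0,
\end{cases}
$$
where
$$\nu=\frac2\delta\Big(ma+\sqrt{m(m-1)a(a+1)}\Big),\qquad \lambda=\log\frac{m+1}{m-1}.$$
Let $o$ be a uniform vertex of $G_n$, and let $B_r(G_n,o)$ be the rooted multigraph induced by the vertices within distance $r$ of $o$. Let $\Delta(n,r)$ be the total variation distance between the laws of this ball and of the ball of radius $r$ in $T$, both taken up to isomorphism.

**Theorem 2.1.** *Let $m\ge2$ and $\delta>-m$, and let $r=r(n)$. The following hold in all three models.*

*(i) If $r-r_n\to-\infty$, then $\Delta(n,r)\to0$. Moreover, there is a coupling in which, with probability tending to one, $v\mapsto\lceil ny_v\rceil$ is an isomorphism between the two balls.*

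*(ii) If $r-r_n\to+\infty$, then $B_r(G_n,o)$ contains a cycle with probability tending to one. Hence $\Delta(n,r)\to1$.*

We do not determine the behavior of $\Delta(n,r)$ inside the bounded window around $r_n$.

### 2.4. Distances and rates

**Theorem 2.2.** *Let $o,o'$ be independent uniform vertices. In all three models, the sequence $\operatorname{dist}_{G_n}(o,o')-2r_n$ is tight.*

For example, when $\delta>0$ the typical distance is $\log_\nu n+\frac32\log_\nu\log n+O_{\mathbf P}(1)$. For $\delta<0$, Theorem 2.2 is known from [11] up to the choice of model.

**Theorem 2.3.** *For $\delta\ge0$ and fixed $r\ge2$, we have $\Delta(n,r)=n^{-\chi+o(1)}$ in all three models.*

## 3. Proof of convergence below the critical radius

### 3.1. Records and their probabilities

The total weight at step $t$ is $Z_t=mt/\gamma+O(1)$. Removing any $m-1$ vertices leaves weight at least $c(t-m)$. So in the conditional model, the probability $q_t$ that $m$ independent draws are distinct is at least $c$. For the same reason, in all models and for distinct $u,v<t$,
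$$\mathbf P(\text{the first two targets of }t\text{ are }u,v\mid G_{t-1})\ge \frac{c\,(1+\deg_{t-1}u)(1+\deg_{t-1}v)}{t^2}.\tag{1}$$
For a set $S$ of weight $W$,
$$\mathbf P(t\text{ has no target in }S\mid G_{t-1})\le\Big(1+\frac{mW}{Z_t+m}\Big)^{-1}.\tag{2}$$
This is immediate in the independent and sequential models. In the conditional model the probability is $e_m(S^c)/e_m([t-1])$, where $e_j$ denotes the elementary symmetric polynomial in the weights. Then (2) follows from $e_m([t-1])\ge e_m(S^c)+We_{m-1}(S^c)$ and $me_m(S^c)\le Z_te_{m-1}(S^c)$.

Choose $k$ independent uniform roots in $G_n$, and let $S$ be the set of vertices within distance $r$ of them. The *record* of radius $r$ lists the roots, the set $S$, and all slots with target in $S$ together with their targets.

We also form a record from $k$ independent copies of $T$. Keep generations $0,\dots,r$, which make up $S$, and the type $R$ children of generation $r$. Give $v$ the label $\lceil ny_v\rceil$. A vertex of type $R$ uses a uniformly chosen slot for the edge to its parent. The remaining slots of each vertex are assigned in order to its type $L$ children. We call the outcome *proper* if the labels of the kept vertices are distinct and exceed $t_0$.

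For a proper record $\mathcal R$, let $P(\mathcal R)$ and $Q(\mathcal R)$ be its probabilities in the graph and in the trees. Let $V$ be its set of labels and $E$ its set of edges. Given the roots, $G_n$ has record $\mathcal R$ exactly when the edges with target in $S$ are those of $E$. This is because $E$ includes every slot of every vertex of depth less than $r$.

Define
$$X(V)=\sum_{u,v\in V}\frac1{u\vee v}.$$
For any finite collection $V$ of positive numbers, the $i$th smallest is at least $i^2/X(V)$. Hence
$$\sum_{v\in V}v^{-\sigma}\le CX(V)^\sigma\qquad(\sigma>1/2).\tag{3}$$
When $\delta>0$, fix $\zeta\in(\gamma,1/2)$, and let $\mathcal D_M$ be the event that, for every $t$, all degrees in $G_t$ are at most $Mt^\zeta$.

**Lemma 3.1.** *Fix $0<\sigma<\min(1,2\chi)$. The following hold for every proper record, with $X=X(V)$ and with constants independent of $n,r,k$.*

*(i) If $X\le c$, then $P(\mathcal R)\ge Q(\mathcal R)\exp\big(-CX-C\sum_{v\in V}v^{-\sigma}\big)$.*

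*(ii) If $\delta>0$, then $\mathbf P(\text{the record is }\mathcal R,\ \mathcal D_M)\le Q(\mathcal R)e^{C_M(1+X)}$. Moreover, $\mathbf P(\mathcal D_M)\to1$ as $M\to\infty$.*

*Proof.* **The trees.** Write $(a)_d=a(a+1)\cdots(a+d-1)$. Consider a vertex of age $y$ whose strength has shape parameter $a'$. Integrating out the strength, the density for it to have exactly $q$ children of type $R$, with ages $z_1,\dots,z_q$ and specified slots, is
$$(a')_q\,y^{a'\gamma}\prod_{i=1}^q\frac\gamma m z_i^{-\chi}.$$
For a vertex of type $L$ whose parent has age $z$, multiply this by the density $a(\gamma/m)y^{-\gamma}z^{-\chi}$ of its own age. The product has the same form, with $a'=a$ and with the parent counted among the $z_i$.

Let $d_v$ be the number of edges received by $v$, and let $t_e$ be the owner of the edge $e$. The joint density of the ages is thus
$$\prod_{v\in S}(a)_{d_v}y_v^{a\gamma}\prod_{e\in E}\frac\gamma m y_{t_e}^{-\chi}.$$
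Every age appears with a bounded exponent, and $|V|=|E|+k$. Integrating over the cells $((v-1)/n,v/n]$ gives
$$Q(\mathcal R)=n^{-k}\pi\,e^{O(X)},\qquad
\pi=\prod_{v\in S}(a)_{d_v}\Big(\frac vn\Big)^{a\gamma}\prod_{e\in E}\frac{\gamma}{mt_e}\Big(\frac{t_e}n\Big)^\gamma.\tag{4}$$

**The independent and sequential models.** Let $N_t=|V\cap[t-1]|$, and let $j_t$ count the edges of $E$ owned by $t$. Their targets are distinct. On any history that agrees with $\mathcal R$ before time $t$, the record determines the product $\Pi_t$ of the weights of these targets. It also determines the weight of $S\cap[t-1]$:
$$W_t=a|S\cap[t-1]|+\#\{e:t_e<t\}+O(N_t/t)=O(N_t).$$
Let $p_t$ be the conditional probability that step $t$ agrees with $\mathcal R$. In the independent model,
$$p_t=\Pi_tZ_t^{-j_t}(1-W_t/Z_t)^{m-j_t}.\tag{5}$$
In the sequential model, each factor has $Z_t$ increased by at most $m$ and $W_t$ increased by at most $j_t$. Put
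$$\hat p_t=\Pi_t\Big(\frac\gamma{mt}\Big)^{j_t}e^{-\gamma W_t/t},\qquad \epsilon_t=\frac{N_t^2}{t^2}+\frac{j_t(N_t+1)}t.$$
In both models $p_t\le\hat p_te^{C\epsilon_t}$. Since $N_{t+1}/t\le X$, we also have $p_t\ge\hat p_te^{-C\epsilon_t}$ when $X\le c$.

Counting pairs gives $\sum_t\epsilon_t\le(m+1)X$. Moreover, $\prod_t\Pi_t=e^{O(X)}\prod_v(a)_{d_v}$ and $\sum_{t=v+1}^n1/t=\log(n/v)+O(1/v)$. Therefore $\prod_t\hat p_t=\pi e^{O(X)}$, and (4) gives both inequalities for these two models.

**A moment bound.** Fix $p\ge2$ and $\theta>\max(1,p\gamma)$. In the conditional model, let $\mathbf P^*$ be the law of the process in which each step, given the past, is conditioned to agree with $\mathcal R$. We claim that if $X$ is small enough, then
$$\mathbf E^*\sum_{v\in[t]\setminus S}\deg_t(v)^p\le Ct^\theta.\tag{6}$$
We also claim (6) in every model when $S=\varnothing$ and there is no conditioning.

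Let $w_v$ be the weight of $v\notin S$, and let $h_v$ be the expected number of edges it receives at step $t$. Then $\sum h_v\le m$, and $h_v/w_v$ is nonincreasing in $w_v$. Indeed, this ratio is constant in the independent and sequential models. In the conditional model it is proportional to $e_{m-j_t-1}(S^c\setminus\{v\})$, and it vanishes if $j_t=m$.

By Chebyshev's sum inequality, the expected increase of the sum in (6) is at most
$$m^p+\frac m{Z_t-W_t}\sum_{v\notin S}w_v\,p\,(\deg_{t-1}v+m)^{p-1}
\le C+\frac{\theta'}t\sum_{v\notin S}\deg_{t-1}(v)^p.$$
Here $\theta'\in(p\gamma,\theta)$ is fixed, $t$ is large and $X$ is small. Iteration proves (6).

For $\delta>0$ we may choose $p$ and $\theta$ with $\theta<p\zeta$. Markov's inequality at dyadic times then shows that $\mathbf P(\mathcal D_M)\to1$.

**The conditional model.** Suppose $X\le c$. Let $q_t'$ be the probability that $m$ independent weighted draws from $[t-1]\setminus S$ are distinct. Then $q'_t\ge c$ and $1-q_t'\le Ct^{-2}\sum_{v\notin S}w_v^2$. So (6), with $p=2$ and $\theta=2-\sigma$, gives
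$$\mathbf E^*(1/q'_t-1)\le Ct^{-\sigma}.$$

If $j_t\ge1$, then $p_t$ is at least $q_t'$ times the right side of (5). If $j_t=0$, put $z=(1-W_t/Z_t)^m$. Then $q_t\le q_t'z+1-z$, and Bernoulli's inequality gives
$$p_t=\frac{q_t'z}{q_t}\ge\Big(1+\frac{1/z-1}{q_t'}\Big)^{-1}\ge z^{1/q_t'}.$$
In either case,
$$p_t\ge\hat p_t\exp\big(-C\epsilon_t-C(j_t+N_t/t)(1/q_t'-1)\big).$$
Now $P(\mathcal R)=n^{-k}\mathbf E^*\prod_tp_t$, and $\sum_t(j_t+N_t/t)t^{-\sigma}\le C\sum_vv^{-\sigma}$. Jensen's inequality proves (i).

For (ii), inequality (2) gives $p_t\le\hat p_te^{C\epsilon_t}$ when $j_t=0$. When $j_t\ge1$, we have $p_t\le\Pi_tZ_t^{-j_t}/q_t$. On histories obeying the degree bound, $1/q_t\le1+C_Mt^{\zeta-1}$. By (3), these extra factors have product at most $\exp(C_MX^{1-\zeta})$. ∎

### 3.2. The coupling

For a finite set $I$ of tree vertices, let
$$H(I)=\sum_{u,v\in I}\kappa(y_u,y_v),\qquad
\Lambda(I)=\frac{H(I)}n+\sum_{v\in I}\Big((ny_v)^{-\sigma}+\frac1n\int_{1/n}^1\kappa(y_v,z)^2\,dz\Big).$$

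**Proposition 3.2.** *Fix $\sigma$ as in Lemma 3.1, and let $I$ consist of generations $0,\dots,r+1$ of $k$ independent copies of $T$. There is a coupling in which the two records of radius $r$ are proper and equal, except with probability at most $C\,\mathbf E[1\wedge\Lambda(I)]$.*

*Proof.* The maximal coupling succeeds with probability $\sum_{\mathcal R}\min(P(\mathcal R),Q(\mathcal R))$, where the sum is over proper records. Since $X+\sum_vv^{-\sigma}\le\Lambda(I)$, Lemma 3.1(i) leaves only the probability of an improper outcome to be bounded.

A label at most $t_0$ forces $\Lambda(I)\ge1/t_0$. Two roots share a label with probability at most $1\wedge(k^2/n)$, and $k^2/n\le\Lambda(I)$. Both events therefore satisfy the required bound.

Reveal the children of one vertex at a time, in breadth-first order, and stop if $\Lambda$ of the revealed set exceeds one. The function $\kappa(y,\cdot)$ varies by a factor of at most two on each cell other than the first. Consider the event that a child of $u$ shares such a cell with a sibling or with a vertex already revealed. Its conditional probability is at most
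$$\frac Cn\sum_{w\text{ revealed}}\kappa(y_u,y_w)+\frac Cn\int_{1/n}^1\kappa(y_u,z)^2\,dz.$$
The sum of these bounds over all steps performed is at most $C$ times the value of $\Lambda$ before the last step. That value is at most $1\wedge\Lambda(I)$. Finally, we stop early only if $\Lambda(I)>1$. ∎

### 3.3. Proof of convergence

We need two lemmas on the growth of $T$. Their proofs are deferred to Section 3.4.

For $b>0$, define $\varphi_b(y)\in L^2(\mathbb R)$ by
$$\varphi_b(y)(\xi)=\sqrt{2b/y}\;e^{-b(\xi-x)}\mathbf 1_{\xi\ge x},\qquad x=\log(1/y).$$
Then $\langle\varphi_b(y),\varphi_b(z)\rangle=(yz)^{-1/2}e^{-b|\log(y/z)|}$. This equals $1/(y\vee z)$ when $b=1/2$. If $\delta>0$, it equals $\kappa(y,z)$ when $b=\beta:=1/2-\gamma$.

**Lemma 3.3.** *Let $\delta>0$ and $b\in\{\beta,1/2\}$. Put $F_r=\sum_{|v|=r}\varphi_b(y_v)$ and $A_r=\nu^r(r+1)^{-3/4}$. There is $p\in(1,2)$ such that, for all $r$,*
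$$\|\mathbf EF_r\|\ge cA_r,\qquad \mathbf E\|F_r\|^p\le CA_r^p.$$

For $\delta\le0$ we have $r_n=\Psi(\log n)$, where
$$\Psi(\ell)=\tfrac\lambda2\operatorname{li}(\ell/\lambda)-\tfrac12\log\log\ell\quad(\delta=0),\qquad
\Psi(\ell)=\frac{2\log\ell}{\log(\gamma/\chi)}\quad(\delta<0).$$

**Lemma 3.4.** *Let $\delta\le0$. For every $\eta>0$ there is $J$ such that, for each sufficiently large $\ell$, with probability at least $1-\eta$,*
$$\sum_{|v|\le\Psi(\ell)-J}y_v^{-\gamma}\ \le\ e^{\ell/2}\ \le\ \#\{v:|v|\le\Psi(\ell)+J\}.$$

*Proof of Theorem 2.1(i).* We show that the bound in Proposition 3.2 tends to zero for $k\in\{1,2\}$.

Suppose $\delta>0$, and take $\sigma=p/2$. Since $\int_0^1\kappa(y,z)^2dz\le C/y$, inequality (3) gives
$$1\wedge\Lambda(I)\le C(H(I)/n)^{\sigma}.\tag{7}$$
Now $H(I)^{1/2}=\|\sum_{v\in I}\varphi_\beta(y_v)\|$ and $\sum_{i\le r+1}A_i\le CA_r$. By Lemma 3.3 and Minkowski's inequality, the coupling fails with probability at most
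$$C(A_r^2/n)^{p/2}.\tag{8}$$
This tends to zero when $r-r_n\to-\infty$.

Suppose $\delta\le0$, and take $\sigma=\chi$. Put $Y=\sum_{v\in I}y_v^{-\gamma}$. For $\delta=0$,
$$\Lambda(I)\le Y^2(1+\log n)/n+Y/\sqrt n.\tag{9}$$
For $\delta<0$ we have $|I|\le Y$, $1/y_v\le Y^2$ and $\kappa(y,z)\le y^{-1}z^{-\gamma}$. Hence $\Lambda(I)\le CY^5n^{-\chi}$.

Apply Lemma 3.4 with $e^{\ell/2}=\sqrt n/\log^2n$ in the first case and $e^{\ell/2}=n^{\chi/6}$ in the second. In both cases $\Psi(\ell)=r_n+O(1)$, so $\Lambda(I)\to0$ in probability. ∎

### 3.4. Estimates for the Pólya-point graph

We use the Hilbert space form of the von Bahr–Esseen inequality (see [14]). For martingale differences $D_i$ and $1\le p\le2$, it states that
$$\mathbf E\Big\|\sum_iD_i\Big\|^p\le C\sum_i\mathbf E\|D_i\|^p.\tag{10}$$

*Proof of Lemma 3.3.* **A killed walk.** Following an idea used in [10], we represent the mean offspring operator by a random walk. Under the change of variables $x=\log(1/y)$, $x'=\log(1/z)$, the measure $\kappa(y,z)(y/z)^{1/2}dz$ becomes $e^{-\beta|x-x'|}dx'$.

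The matrix $(c_{ss'}/\beta)$ has Perron root $\nu$. Conjugating by its Perron vector and dividing by $\nu$ gives a stochastic matrix with equal diagonal entries. Encode $L,R$ by $+1,-1$. The resulting chain $(s_j)$ satisfies $\mathbf E[s_{j+1}\mid s_j]=\rho s_j$ for some $|\rho|<1$.

Let $\xi_j=\xi_{j-1}+s_j\mathcal E_j$, where the $\mathcal E_j$ are independent exponentials of rate $\beta$. Let $\tau$ be the first time that $\xi_j<0$. For a vertex $u$ of type $s$ with $x_u=x$, and any $f\ge0$,
$$\mathbf E\sum_{v}y_v^{-1/2}f(x_v)\asymp y_u^{-1/2}\nu^j\,\mathbf E_{x,s}[f(\xi_j);\tau>j],\tag{11}$$
where the sum is over the descendants $j$ generations below $u$.

Given the signs, the characteristic function of $\xi_j$ has modulus $(1+t^2/\beta^2)^{-j/2}$. So $\xi_j$ has density at most $Cj^{-1/2}$. Set
$$h(x,s)=x+\frac1\beta+\frac{(s+1)\rho}{\beta(1-\rho)}.$$
Then $h\asymp1+x$ for $x\ge0$, and $h_j=h(\xi_j,s_j)$ is a martingale. At time $\tau$ the sign is $-1$ and the overshoot is exponential, so $h_\tau$ has conditional mean zero. Thus $\mathbf E[h_j;\tau>j]=h(x,s)$.

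Splitting according to whether $\xi_{2j}\le\eta\sqrt j$, we obtain
$$\mathbf P(\tau>2j)\le C\eta\,\mathbf P(\tau>j)+\frac{C(1+x)}{\eta\sqrt j}.$$
For small $\eta$, iteration gives $\mathbf P(\tau>j)\le C(1+x)j^{-1/2}$. The Markov property at time $\lfloor j/2\rfloor$ then gives
$$\sup_z\mathbf P(\tau>j,\ \xi_j\in[z,z+1])\le C(1+x)/j.$$

Let $g_j(u)$ be the conditional mean of $\sum_v\varphi_b(y_v)$ over the descendants in (11). With an independent copy $(\xi',\tau')$ of the walk,
$$\|g_j(u)\|^2\asymp y_u^{-1}\nu^{2j}\,\mathbf E\big[e^{-b|\xi_j-\xi_j'|};\tau,\tau'>j\big]\le Cy_u^{-1}(1+x_u)^2A_j^2.\tag{12}$$

For the lower bound, take $x\le1$. The increments of $h_j$ have bounded conditional variance, so
$$\mathbf E[h_j^2;\tau>j]\le C+C\sum_{i<j}\mathbf P(\tau>i)\le C\sqrt j.$$
By Cauchy–Schwarz, $\mathbf P(\tau>j)\ge cj^{-1/2}$. Also $\mathbf P(\tau>j,\xi_j>K\sqrt j)\le C/(K\sqrt j)$. Thus the killed walk puts mass at least $cj^{-1/2}$ on $O(\sqrt j)$ unit intervals. A second use of Cauchy–Schwarz bounds the expectation in (12) below by $cj^{-3/2}$. The same argument applies to a random starting point in $[0,1]$, and this proves $\|\mathbf EF_r\|\ge cA_r$.

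**Fluctuations.** For $\gamma<\theta<\chi$, let $\nu(\theta)$ be the Perron root of the matrix with columns $c_{sL}/(\chi-\theta)$ and $c_{sR}/(\theta-\gamma)$. Integrating the mean densities gives
$$\mathbf E\sum_{|u|=i}y_u^{-\theta}\le C\nu(\theta)^i.$$
The trace and determinant of this matrix are invariant under $\theta\mapsto1-\theta$. Hence $\nu(\theta)=\nu+O((\theta-1/2)^2)$. Since $\nu>1$, we can choose $\theta=1/2+\epsilon$ and $p=1+\epsilon$ with $p\theta<\chi$ and $\nu(p\theta)<\nu^p$.

Whenever $1\le p\le2$ and $\gamma<\theta<\chi/p$,
$$\mathbf E\Big[\Big(\sum_{v\text{ child of }u}y_v^{-\theta}\Big)^p\Bigm|y_u,s_u\Big]\le Cy_u^{-p\theta}.\tag{13}$$
For the type $L$ children this follows by integration. For the type $R$ children it follows from the second moment.

Write $F_r=g_r(\mathrm{root})+\sum_{i<r}\sum_{|u|=i}D_u$, where
$$D_u=\sum_{v\text{ child of }u}g_{r-i-1}(v)-g_{r-i}(u).$$
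By (12), $\|g_j(u)\|\le CA_jy_u^{-\theta}$. So (10) and (13) give
$$\mathbf E\|F_r\|^p\le C\sum_{i\le r}A_{r-i}^p\,\nu(p\theta)^i\le CA_r^p,$$
because $A_{r-i}\le A_r\nu^{-i}(i+1)^{3/4}$. ∎

In the next proof, *pruning* at an increasing sequence $(\ell_r)$ means deleting every vertex with $x_v>\ell_{|v|}$, together with its descendants. Truncated first moments of this kind are used in [5, 15]. For $\delta=0$, the choice of cutoff is in the spirit of Brunet and Derrida [4].

*Proof of Lemma 3.4 for $\delta=0$.* **The cutoffs.** Let $b_r=\sqrt{\log(r+1)}$. Starting from a large $\ell_0$, define two increasing sequences by
$$\ell_r=\ell_{r-1}+2\log(\ell_r/\lambda)\pm2(b_r-b_{r-1}).\tag{14}$$
Uniformly in large $\ell_0$, we have $\ell_{r+1}-\ell_r=2\log\ell_r+O(1)$ and $\ell_r\ge c(r+2)\log(r+2)$. Taylor expansion at $\ell_r$ gives
$$\Psi(\ell_r)-\Psi(\ell_{r-1})=1-\frac{\log(\ell_r/\lambda)}{\ell_r\log\ell_r}+\frac1{\ell_r}+O\Big(\frac1{r\log^{3/2}r}\Big)=1+O\Big(\frac1{r\log^{3/2}r}\Big).$$
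The errors are summable. So, for either sign and fixed $\ell_0$,
$$\Psi(\ell_r)=r+O(1).\tag{15}$$

**The mean.** For $x\in[0,\ell]$, let
$$K_\ell f(x,s)=c_{sL}\int_x^\ell f(z,L)\,dz+c_{sR}\int_0^xf(z,R)\,dz.$$
The mean of $\sum y_v^{-1/2}f(x_v,s_v)$, over the children of $u$ with $x_v\le\ell$, is $y_u^{-1/2}K_\ell f(x_u,s_u)$.

Put $\omega=\lambda/2$, so that $\tanh\omega=1/m$, and define
$$U(z)=\cosh\omega z-m\sinh\omega z,\qquad D(z)=(m-1)\sinh\omega z.$$
Then $U(1)=D(0)=0$, and
$$-U'=\omega\big(mU+(m+1)D\big),\qquad D'=\omega\big((m-1)U+mD\big).$$
Listing the values for types $L,R$ in that order, set
$$f=(-U',D'),\qquad f_1=(-U_1',D_1'),\qquad\text{where }(U_1,D_1)=-\tfrac12\omega^2z^2(U,D).$$
The function $f$ is strictly positive on $[0,1]$. The identities above, together with $U''=\omega^2U$ and $D''=\omega^2D$, give
$$\lambda K_1f=f,\qquad \lambda K_1f_1=-\tfrac12\omega^2z^2f=f_1+zf'.$$

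Let $\epsilon_r=2\log\ell_r/\ell_r$ and $\phi_r(x)=f(x/\ell_r)+\epsilon_rf_1(x/\ell_r)$. Then $\phi_r\asymp1$ on $[0,\ell_r]$. For $x\le\ell_r$ and $z=x/\ell_{r+1}$, we have $x/\ell_r=z(1+\epsilon_r+O(1/\ell_r))$. Therefore
$$K_{\ell_{r+1}}\phi_{r+1}(x)=\frac{\ell_{r+1}}\lambda\Big(f(z)+\epsilon_{r+1}\big(zf'(z)+f_1(z)\big)\Big)=\frac{\ell_{r+1}}\lambda\,\phi_r(x)\big(1+O(1/\ell_r)\big).$$

For the plus sign in (14), start the tree from a type $L$ vertex of uniform age. For the minus sign, start it from a type $R$ vertex of age $1$. Let $Y_r=\sum_{|v|=r}y_v^{-1/2}$ in the pruned tree, and let $\mu_r=\mathbf EY_r$. Iterating the last display and using (14), we get, uniformly in $\ell_0$,
$$\mu_{r+1}\asymp\ell_{r+1}\mu_r,\qquad \mu_r=\exp\Big(\frac{\ell_r-\ell_0}2\mp b_r+O(\log\log(r+3))\Big).\tag{16}$$

**The upper bound.** Take the plus sign. The probability that any vertex is pruned is at most
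$$e^{-\ell_0}+m\sum_{r\ge0}\mu_re^{-\ell_{r+1}/2}\le e^{-\ell_0}+Ce^{-\ell_0/2}\sum_{r\ge1}\frac{e^{-b_r/2}}{\ell_r}\le Ce^{-\ell_0/2}.$$
By Markov's inequality, $\sum_{i\le r}Y_i\le e^{\ell_r/2}$ except with probability $Ce^{-\ell_0/2}$. Choosing $\ell_0$ large and using (15) proves the first inequality of the lemma.

**The lower bound.** Take the minus sign and fix $\ell_0$. Put $h_{i,r}=K_{\ell_{i+1}}\cdots K_{\ell_r}1$. Since all $c_{ss'}$ are positive, $h_{i,r}(x,L)\asymp h_{i,r}(x,R)$ uniformly. One more application of $K$ shows that $\sup h_{i,r}\le C\inf h_{i,r}$. Consequently $h_{i,r}\asymp\mu_r/\mu_i$.

Let $v_i=\mathbf E\sum_{|u|=i}y_u^{-1}$ in the pruned tree. For $i\ge1$ we have $v_i\le C\mu_{i-1}e^{\ell_i/2}$. Decompose $Y_r-\mu_r$ into martingale differences, one for each parent. The bound on second factorial moments gives
$$\frac{\operatorname{Var}Y_r}{\mu_r^2}\le C\sum_{i<r}\frac{v_{i+1}+\ell_{i+1}^2v_i}{\mu_{i+1}^2}\le C+C\sum_{i\ge1}\frac{e^{\ell_i/2}}{\ell_i\mu_i}\le C,$$
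where the last step uses (16). By the Paley–Zygmund inequality, $Y_r\ge ce^{\ell_r/2}$ with probability at least $c$.

The number of children of a vertex of age $y$ has mean of order $y^{-1/2}$ and second moment $O(1/y)$. So, by Paley–Zygmund again, generation $r+1$ has at least $ce^{\ell_r/2}$ vertices with probability at least $c$.

Finally, generation $j$ of $T$ has at least $2^j$ vertices. Their subtrees contain independent copies of the tree just considered. Taking $j$ large and using (15) proves the second inequality. ∎

*Proof of Lemma 3.4 for $\delta<0$.* Let $b=\sqrt{\gamma/\chi}>1$, so that $\Psi=\log_b$. Prune at $\ell_r=K(2b^r-b^{r/2})$. Let $\mu_r$ and $\mu_r'$ be the means of $\sum y_v^{-\gamma}$ and $\sum y_v^{-\chi}$ over generation $r$ of the pruned tree. Integrating $\kappa$ gives
$$\mu'_{r+1}\le C\ell_{r+1}\mu_r,\qquad \mu_{r+1}\le Ce^{(\gamma-\chi)\ell_{r+1}}\mu_r'+C\ell_r\mu_r.$$
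We have $\chi\ell_{r+2}-\gamma\ell_r\ge cKb^{r/2}$ and $\ell_{r+1}-\ell_r\ge cKb^r$. So, for small $\epsilon$ and then large $K$, induction yields
$$\mu_r\le e^{\gamma\ell_r},\qquad \mu_r'\le\epsilon2^{-r}e^{\chi\ell_{r+1}}.$$
The probability of any pruning is at most $e^{-K}+m\sum_r\mu_r'e^{-\chi\ell_{r+1}}\le e^{-K}+2m\epsilon$. Markov's inequality now gives the first inequality of the lemma.

For the second, suppose that $x_u\ge\xi$ with $\xi$ large. Except with probability $O(\xi^{-a})$, the strength of $u$ is at least $1/\xi$ and $u$ has at least $e^{\gamma\xi}/\xi^2$ children of type $R$. Each of these independently has a child of age below $z$ with probability at least $z^\chi$. Hence, except with a further probability $e^{-\xi}$, some grandchild $v$ satisfies
$$x_v\ge b^2\xi-(3/\chi)\log\xi.$$
Iterating from a large $\xi_0$ gives thresholds $\xi_i\ge\xi_0b^{2i}/2$, with total failure probability $O(\xi_0^{-a})$. A starting vertex is found in a tight number of steps by following type $L$ children. Thus, with probability close to one, the first $2i+O(1)$ generations contain at least $\exp(cb^{2i})$ vertices. ∎

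## 4. Cycles above the critical radius

The main step toward Theorem 2.1(ii) is the following proposition, which is proved in Sections 4.2 and 4.3.

**Proposition 4.1.** *For every $\eta>0$ there are $J<\infty$ and $c_0>0$ with the following property. For large $n$, with probability at least $1-\eta$, at least $c_0n^2$ ordered pairs of vertices of $G_n$ are within distance $2r_n+J$.*

### 4.1. Proof of Theorem 2.1(ii)

We use two rounds of late vertices, as Du, Gong, Li and Zhu [7] do for the diameter. Let $n_0=\lfloor(1-\eta)n\rfloor$. Apply Proposition 4.1 to $G_{n_0}$, and put $D=2r_n+J$. With probability at least $1-\eta$, the set
$$A=\{u\le n_0:|B_D(G_{n_0},u)|\ge c_0n_0/2\}$$
has at least $c_0n_0/2$ elements.

Let $o'$ be either $o$ itself or an independent uniform vertex, and fix $K$. By Theorem 2.1(i), except with probability $2\eta+o(1)$, both vertices belong to $G_{n_0}$ and their $K$-balls there have at least $2^K$ vertices.

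Split $(n_0,n]$ into two halves. By (1), some $t_1$ in the first half has two distinct targets, one in $B_K(G_{n_0},o)$ and one at a vertex $u\in A$. This fails with probability at most $\exp(-c\eta c_0 2^K)$. With the same bound on failure, some $t_2$ in the second half joins $B_D(G_{n_0},u)$ to $B_K(G_{n_0},o')$.

Choosing $K$ large, we conclude that with probability at least $1-4\eta-o(1)$,
$$\text{there is a walk from }o\text{ to }o'\text{ of length at most }2r_n+J+2K+4\tag{17}$$
which uses the edge $t_1u$ exactly once. When $o'=o$, this closed walk contains a cycle. All of its vertices lie within distance $r_n+J/2+K+2$ of $o$. Since $\eta$ is arbitrary, the theorem follows. ∎

### 4.2. Proof of Proposition 4.1 for $\delta>0$

Call the ball around $k$ roots *clean* if it avoids the seed and its induced graph is a forest with $k$ components.

**Lemma 4.2.** *Let $U$ be the set of vertices at distance $s\ge1$ from the set of roots. Uniformly in $n,s,k$,*
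$$\mathbf E\big[X(U);\ \mathcal D_M,\ \text{the ball of radius }s+2\text{ is clean}\big]\le C_M.$$

*Proof.* We use the familiar copying description of preferential attachment (compare [12]). A slot of $t$ chooses either a vertex or an earlier slot. A vertex has weight equal to its initial degree plus $\delta_t$. An earlier slot has weight one, and choosing it means taking the same target. Slots of $t$ itself are available only in the sequential model.

In the independent and sequential models these choices are independent. Write $\pi_j$ for the law of the choice at slot $j$. In the conditional model, a sequence $\omega$ of choices in which no vertex repeats a target has its independent-model probability divided by $\prod_tq_t(\omega)$.

Fix the roots and a sequence $\omega$ in the event of the lemma. For $v\in U$, let $j_v$ be the first slot of $v$ whose target $v'$ is at distance $s+1$. It exists because $m\ge2$. For $u<v$ in $U$, form $\omega'$ by making $j_v$ choose $j_u$. This moves $j_v$, and all slots that copy it directly or indirectly, from $v'$ to $u'$.

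The owners of the moved slots are $v$ and neighbors of $v'$ at distance $s+2$. By cleanness, none of them was adjacent to $u'$. So no vertex acquires a repeated target, and the ball of radius $s$ is unchanged. Among the slots of $U$ that point out of this ball, exactly two now share a target, namely $j_u$ and $j_v$. Thus $\omega'$ determines $u$, $v$ and $j_v$. Together with the old choice $\omega_{j_v}$, it determines $\omega$.

In the conditional model only the weights of $u'$ and $v'$ change, and their sum is preserved. Expanding $e_m$ in these two variables gives
$$q_t(\omega')\le q_t(\omega)+C_Mt^{2\zeta-2}.$$
Since $q_t\ge c$ and $\zeta<1/2$, it follows that $\prod_tq_t(\omega')/q_t(\omega)\le C_M$. In all three models, therefore,
$$\mathbf P(\omega)/v\le C_M\,\mathbf P(\omega')\,\pi_{j_v}(\omega_{j_v}).$$
Sum over $(\omega,u,v)$. By the injectivity just shown, the right side sums to at most $C_M$. The lemma follows because $X(U)\le1+3\sum_{u<v}1/v$. ∎

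Now let $J$ be a large integer. With $p$ from Lemma 3.3, put
$$r=\lfloor r_n\rfloor-J,\qquad \epsilon=\nu^{-2J},\qquad k=\lceil\epsilon^{-(1+p)/4}\rceil.$$
For large $n$ we have $A_r^2/n\asymp\epsilon$, with constants independent of $J$. As $J\to\infty$, we have $k^2\epsilon\to\infty$ and $k\epsilon^{p/2}\to0$.

Let $\mathcal C$ be the event that the ball of radius $r+5$ around $k$ uniform roots is clean. On $\mathcal C$ the record of radius $r$ is proper. Let $V$ be its vertex set, and let $U$ be the sphere of radius $r+3$.

From $v\in V$, go to its first type $L$ child, then to the second type $L$ child of that vertex, and then follow first type $L$ children until $U$ is reached. The starting point is recovered from the last step to a second child. So this map is injective, and since it decreases labels, $X(V)\le X(U)$. Lemmas 4.2 and 3.1(ii) give, for every $K$,
$$\mathbf P(\mathcal C)\le\mathbf P(\mathcal D_M^c)+\frac{C_M}K+e^{C_M(1+K)}\,Q(\text{proper},\ X\le K).\tag{18}$$

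Let $F_r^{(1)},\dots,F_r^{(k)}$ be the vectors of Lemma 3.3 for the $k$ trees, with $b=1/2$. A proper outcome has $X\ge\|\sum_iF_r^{(i)}\|^2/(2n)$. By Lemma 3.3 and (10), this is at least $ck^2\epsilon$ except with probability $Ck^{1-p}$. So (18) can be made arbitrarily small by choosing first $M$, then $K$, then $J$.

On the other hand, by (8), all $k$ individual balls of radius $r+5$ are clean except with probability $Ck\epsilon^{p/2}$. If they are clean and $\mathcal C$ fails, then two of the roots are within distance $2r+11$. For suitable $J$, such a pair therefore exists with probability at least $1-\eta/2$.

Let $\phi$ be the fraction of ordered pairs of vertices within distance $2r+11$. Given $G_n$, the probability that such a pair of roots exists is at most $k^2\phi$. Hence $\mathbf P(\phi<1/(2k^2))\le\eta$. ∎

### 4.3. Proof of Proposition 4.1 for $\delta\le0$

**Lemma 4.3.** *Let $\delta>-m$ and $\theta=\min(a,1)/2$. In all three models, for $t_0<v\le n$,*
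$$\mathbf P\big(\deg_n(v)\le\epsilon(n/v)^\gamma\mid G_v\big)\le C\epsilon^\theta.$$

*Proof.* Put $w_t=\deg_t(v)+\delta$ and $f(w)=\Gamma(w-\theta)/\Gamma(w)\asymp w^{-\theta}$. Then $f(w+1)=f(w)(1-\theta/w)$. By (2), the vertex $v$ receives an edge at step $t$ with probability at least $\gamma w_{t-1}/t-Cw_{t-1}^2/t^2$. Since $w_{t-1}\le Ct$,
$$\mathbf E[f(w_t)\mid G_{t-1}]\le(1-\theta\gamma/t)f(w_{t-1})+Ct^{-1-\theta}.$$
As $\gamma<1$, iteration gives $\mathbf E[f(w_n)\mid G_v]\le C(v/n)^{\theta\gamma}$. Now apply Markov's inequality. ∎

We enlarge the balls through late common neighbors, a device used in [6]. Fix $\eta$, let $n_0=\lfloor(1-\eta)n\rfloor$, and write $d(A)=\sum_{v\in A}\deg_{n_0}(v)$. In the rest of this subsection, constants may depend on $\eta$.

By Theorem 2.1(i) and Lemma 3.4, there is $r=r_n-O(1)$ such that, with probability at least $1-4\eta$, a uniform vertex $o$ lies in $[n_0]$ and $d(B_r(G_{n_0},o))\ge W_0$. Here
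$$W_0=\sqrt n(\log n)^{-C}\quad(\delta=0),\qquad W_0=n^c\quad(\delta<0).$$
Let $W_*=\sqrt n\log n$, and define
$$W_{i+1}=W_*\wedge W_i\sqrt{\log n}\quad(\delta=0),\qquad W_{i+1}=W_*\wedge W_i^{\gamma+1/2}\quad(\delta<0).$$
The sequence reaches $W_*$ within a number $N$ of steps that does not depend on $n$. Split $(n_0,n]$ into $N+1$ intervals of length at least $cn$.

Suppose that $A\subset[n_0]$ is known at the start of an interval, and that $d(A)\ge W:=W_i$. Let $A^+$ consist of $A$ and all vertices of $[n_0]$ that have a common neighbor with $A$ in that interval. We claim that $d(A^+)\ge W_{i+1}$ except with probability $o(1)$.

Put $\epsilon=(\log n)^{-1/8}$. For $n/W\le v\le n_0$, let $\tilde d_v=\epsilon(n/v)^\gamma$ if $\deg_{n_0}(v)$ is at least this large, and let $\tilde d_v=0$ otherwise. By Lemma 4.3 and Markov's inequality, with probability $1-o(1)$,
$$\frac1n\sum_v\tilde d_v^{\,2}\ge\begin{cases}c\epsilon^2\log n,&\delta=0,\\ c\epsilon^2W^{2\gamma-1},&\delta<0.\end{cases}\tag{19}$$

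For $v\notin A$, each new vertex has its first target in $A$ and its second target at $v$ with conditional probability at least $cW\tilde d_v/n^2$, by (1). These events are disjoint for different $v$. We can therefore thin them to independent trials, each of which marks at most one vertex, with exactly these probabilities.

Since $W\tilde d_v\le W^{1+\gamma}\le n$, the vertex $v$ is marked during the interval with probability at least $cW\tilde d_v/n$. The events that different vertices are marked are negatively correlated. So the sum of $\tilde d_v$ over vertices that are marked or lie in $A$ has mean
$$\mu\ge\frac{cW}n\sum_v\tilde d_v^{\,2}$$
and variance at most $W^\gamma\mu$. By (19), both $W_{i+1}$ and $W^\gamma$ are $o(\mu)$. Chebyshev's inequality proves the claim.

Apply the claim $N$ times to each of two uniform vertices. We obtain two sets, each within distance $r+2N$ of its root and each of total degree at least $W_*$. If they are disjoint, (1) shows that a vertex of the last interval joins them, except with probability $\exp(-c\log^2n)$.

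Thus the two roots are within distance $2r+4N+2$ with probability at least $1-9\eta$. By Markov's inequality, with probability at least $1-18\eta$, at least half of all pairs are this close. Since $\eta$ is arbitrary, the proposition follows. ∎

## 5. Applications

### 5.1. Typical distances

*Proof of Theorem 2.2.* The argument of Section 3.3 with $k=2$ shows that, if $r-r_n\to-\infty$, the balls of radius $r$ around $o$ and $o'$ are disjoint with probability tending to one. This gives the lower bound. The upper bound is (17), with $o'$ independent of $o$. ∎

### 5.2. The rate at a fixed radius

*Proof of Theorem 2.3.* By (1), with probability at least $c$ the vertex $t_0+2$ lies in a triangle of $G_{t_0+2}$. Given this, Lemma 4.3 shows that it has at least $cn^\gamma$ distinct neighbors in $G_n$ with probability at least $1/2$. If $o$ is one of these neighbors, then $B_2(G_n,o)$ contains the triangle. Hence $\Delta(n,r)\ge cn^{-\chi}$.

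For the upper bound, let $I$ consist of generations $0,\dots,r+1$ of $T$, and put $Y=\sum_{v\in I}y_v^{-1/2}$.

Suppose $\delta>0$, and fix any $p\in(1,2\chi)$. Inequality (13) with $\theta=1/2$, together with Minkowski's inequality, gives $\mathbf EY^p<\infty$. Also $H(I)\le Y^2$. Proposition 3.2 and (7), with $\sigma=p/2$, give $\Delta(n,r)\le Cn^{-p/2}$. Now let $p\uparrow2\chi$.

Suppose $\delta=0$, and delete all vertices of age below $1/n$ together with their descendants. In the remaining tree, the mean of $\sum_{|v|=i}y_v^{-1/2}$ is at most $2(C\log n)^i$. So a deletion occurs in $I$ with probability $O(n^{-1/2}\log^rn)$. By (9), we have $1\wedge\Lambda(I)\le CY\sqrt{(\log n)/n}$. Proposition 3.2 now gives $\Delta(n,r)=O(n^{-1/2}\log^{r+3/2}n)$. ∎
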